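\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mh}{\mathrm{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Stability of 2D flows in the INS system]{Stability of two dimensional flows in the inhomogeneous Navier-Stokes system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mucha, Xue and Zheng that large two dimensional Navier-Stokes flows are globally stable in the three dimensional inhomogeneous system, with a density that may be discontinuous. Maximal regularity with a time exponent close to one replaces all decay estimates. Uniqueness follows by testing with a solution of the backward heat equation. The proof also weakens the regularity and smallness assumptions.
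\end{abstract}

\section{Introduction}

An incompressible fluid with variable density $\rho$, velocity $v$, pressure $\Pi$ and unit viscosity is governed by
\begin{equation}\label{INS}
\textrm{(INS)}\;\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\\
\rho(v_t+v\cdot\nabla v)-\Delta v+\nabla\Pi=0,\qquad \divg v=0,\\
(\rho,v)|_{t=0}=(\rho_0,v_0),
\end{cases}\qquad\text{in }\R_+\times\R^3.
\end{equation}
A family of large global solutions is obtained by taking $\rho\equiv1$ and a field $V=(V_\mh,V_3)$ which depends only on $t$ and $x_\mh=(x_1,x_2)$ and solves
\begin{equation}\label{HNS}
\textrm{(HNS)}\qquad V_t+V\cdot\nabla V-\Delta V+\nabla P=0,\qquad \divg V=0,\qquad V|_{t=0}=V_0 .
\end{equation}
To study their stability, put $h=\rho-1$, $w=v-V$, $q=\Pi-P$ and $\dot V=V_t+V\cdot\nabla V$. Then (INS) becomes
\begin{equation}\label{pert}
\begin{cases}
h_t+(V+w)\cdot\nabla h=0,\\
w_t-\Delta w+\nabla q=F(h,w),\qquad \divg w=0,\\
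(h,w)|_{t=0}=(h_0,w_0):=(\rho_0-1,v_0-V_0),
\end{cases}
\end{equation}
where
\begin{equation}\label{F}
F(h,w):=-hw_t-(1+h)\big((V+w)\cdot\nabla w+w\cdot\nabla V\big)-h\dot V .
\end{equation}

Mucha, Xue and Zheng \cite{MXZ} proved that \eqref{pert} has a unique global solution for small data. We prove their result in the following form.

\begin{theorem}\label{thm}
Let $p>3$, and let $V$ be the strong solution of (HNS) with divergence-free data $V_0\in L_2\cap\dot B^{3-2/p}_{p,p}(\R^2)$. Let $\divg v_0=0$, and set
\begin{gather*}
M:=1+\|V_0\|_{L_2\cap\dot B^{2-2/p}_{p,p}(\R^2)},\qquad N:=\|V_0\|_{\dot B^{3-2/p}_{p,p}(\R^2)},\\
\ep:=\|\rho_0-1\|_{L_2\cap L_\infty(\R^3)}+\|v_0-V_0\|_{L_2\cap\dot B^{2-2/p}_{p,p}(\R^3)} .
\end{gather*}
There is a constant $K$, depending only on $p$, such that if
\begin{equation}\label{small}
\ep\, e^{KM^2}\le1,
\end{equation}
then (INS) has a global solution satisfying
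\begin{gather}
\|\rho(t)-1\|_{L_2\cap L_\infty}=\|\rho_0-1\|_{L_2\cap L_\infty}\quad\text{for all }t\ge0,\label{t2}\\
\sup_{t\ge0}\|w(t)\|_{L_2\cap\dot B^{2-2/p}_{p,p}}+\|w_t,\nabla^2w,\nabla q\|_{L_p(\R_+\times\R^3)}\le\ep\, e^{KM^2}(1+N).\label{t3}
\end{gather}
It is the only solution with bounded density for which the norms in \eqref{t3} are finite on bounded time intervals. If in addition $\nabla\rho_0\in L_3$, then, with $C_*$ depending only on $p$ and the data,
\begin{equation}\label{t4}
\sup_{t\le T}\|\nabla\rho(t)\|_{L_3}\le\|\nabla\rho_0\|_{L_3}\,e^{C_*(1+T)}\quad\text{for all }T>0.
\end{equation}
\end{theorem}

This contains both Theorem 1.1 (regular density) and Theorem 1.2 (rough density) of \cite{MXZ}. The latter assumes one more derivative, namely $V_0\in L_2\cap\dot B^{4-2/p}_{p,p}$. The smallness condition in \cite{MXZ} is
\begin{equation}\label{old}
\ep\le c_0\exp\Big\{-C'\big(\|V_0\|_{L_2\cap\dot B^{\sigma}_{p,p}}^{4p}+1\big)e^{C'(1+\|V_0\|_{L_2}^4)}\Big\},
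\end{equation}
and the bound asserted for the left side of \eqref{t3} is $Cc_0$. There $\sigma=2-2/p$ in the statements, whereas $\sigma=3-2/p$ in the proof \cite[Proposition 3.5]{MXZ}. We cover both readings. For $c_0\le1$ and $C'$ large, either one implies \eqref{small}. If $\sigma=3-2/p$, the right side of \eqref{t3} is at most $c_0$. If $\sigma=2-2/p$, it is at most $(1+N)c_0$, and we show in the Appendix that in this case the constant must depend on $N$.

For existence we keep the plan of \cite{MXZ}, which goes back to \cite{Mu01,Mu08}: an energy estimate controls the lower order terms in a maximal regularity estimate. In \cite{MXZ} the required time integrability of $V$ comes from a hierarchy of time-weighted energy estimates and from an $L_2(\R_+;L_\infty)$ bound of \cite{CG}. We need neither. We apply one maximal regularity estimate with two time exponents, $p$ and $2p/(2p-1)$, and the second gives exactly the integrability that the energy estimate requires. Small time exponents have been used for (INS) with bounded density in \cite{HPZ,DW}. The solution is then constructed directly for rough density.

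For uniqueness, \cite{MXZ} follows \cite{DM12,DM13}: the system is rewritten in Lagrangian coordinates, and a twisted divergence equation is solved to correct the difference of the velocities. The later energy arguments of \cite{DW,CSV,HSWZ} avoid this, but they use a space derivative of the acceleration, which \eqref{t3} does not provide. We compare the two flow maps and test with a solution of the backward heat equation. One integration by parts in time removes the need for any derivative of the acceleration, and neither the pressure nor the Jacobian matrices enter. The idea of combining a comparison of trajectories with a dual parabolic problem is due to Hoff \cite{Hoff}, for compressible flows. Estimating a function along two flows by a maximal function is an idea of \cite{CDL}; see \cite{PV} for a recent use in the compressible case.

Section \ref{sec:prel} lists the classical facts that we use. Existence and the estimates are proved in Section \ref{sec:ex}, and uniqueness in Section \ref{sec:un}. The Appendix is not needed for the proof.

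\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|_a$ for the $L_a$ norm in space, taken over $\R^2$ for $V$ and over $\R^3$ for the perturbation. We write $L_rL_a$ for $L_r(I;L_a)$, where $I$ is the time interval under consideration. Except in Section \ref{sec:un} and the Appendix, constants and the sign $\lesssim$ depend only on $p$. We fix
\[
s:=\frac{2p}{2p-1},\qquad\text{so that}\qquad \frac1s+\frac1{2p}=1,\quad 2-\frac2s=\frac1p,
\]
and for $r\in\{s,p\}$ we put
\[
B_r:=\dot B^{2-2/r}_{p,r},\qquad \|u\|_{r,T}:=\sup_{t\le T}\|u(t)\|_{B_r}+\|u_t,\nabla^2u\|_{L_r(0,T;L_p)} .
\]

\subsection{Linear estimates and interpolation}

Let $n=2$ or $3$. The Leray projector $\PP$ is bounded on $L_a(\R^n)$ for $1<a<\infty$. We use maximal regularity and the energy estimate for the heat equation (see \cite{GS,BCD}).

\begin{lemma}\label{lem:heat}
Let $u(t)=e^{t\Delta}u_0+\int_0^te^{(t-\tau)\Delta}f(\tau)\dd\tau$ on $[0,T]\times\R^n$, and let $r\in\{s,p\}$. Then, with constants independent of $T$,
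\[
\|u\|_{r,T}\lesssim\|u_0\|_{B_r}+\|f\|_{L_rL_p},\qquad
\|u\|_{L_\infty L_2}+\|\nabla u\|_{L_2L_2}\lesssim\|u_0\|_2+\|f\|_{L_1L_2}.
\]
\end{lemma}

The Gagliardo-Nirenberg inequality \cite{Nir} states that, for $0\le j<m$ and $1\le a,b\le\infty$,
\begin{equation}\label{GN}
\|\nabla^jf\|_a\lesssim\|f\|_b^{1-\theta}\|\nabla^mf\|_p^{\theta}
\quad\text{if}\quad j-\frac na=\theta\Big(m-\frac np\Big)-(1-\theta)\frac nb,\quad\frac jm\le\theta<1 .
\end{equation}
Bernstein's inequality and interpolation \cite[Chapter 2]{BCD} give $L_2\cap\dot B^\sigma_{p,r}\hookrightarrow\dot B^{\sigma'}_{p,1}$ for $0\le\sigma'<\sigma$. Since $p>3$ means $1+1/p<2-2/p$, it follows that
\begin{equation}\label{emb}
\|f\|_{W^1_p}+\|f\|_\infty+\|f,\nabla f\|_{B_s}\lesssim\|f\|_{L_2\cap B_p},\qquad
\|f\|_3\lesssim\|f\|_{L_2\cap B_s},
\end{equation}
and that $\|\nabla f\|_\infty\lesssim\|f\|_2+\|\nabla f\|_{B_p}$.

\subsection{The flow map}\label{sub:flow}

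Let $v$ be bounded and divergence-free on $[0,T]\times\R^3$, with $\nabla v\in L_1L_\infty$. Its flow is defined by $X_t=v(t,X)$, $X(0,y)=y$, and we write $(f\circ X)(t,y)=f(t,X(t,y))$. By the Cauchy-Lipschitz theory, $X(t,\cdot)$ preserves measure and is bi-Lipschitz with constant $\exp\int_0^t\|\nabla v\|_\infty$. The map $(t,y)\mapsto(t,X(t,y))$ is also bi-Lipschitz. The only bounded weak solution of $\rho_t+v\cdot\nabla\rho=0$ with data $\rho_0$ is given by $\rho\circ X=\rho_0$. In particular, all Lebesgue norms of $\rho-1$ are conserved.

Finally, let $\mathcal M$ be the Hardy-Littlewood maximal operator, which is bounded on $L_a$ for $a>1$. For smooth $\phi$ one has (see \cite[Appendix A]{CDL})
\begin{equation}\label{max}
|\phi(x)-\phi(x')|\lesssim|x-x'|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(x')\big).
\end{equation}

\section{Proof of Theorem \ref{thm}: global existence}\label{sec:ex}

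\subsection{A priori estimates}

\subsubsection{Estimates for (HNS)}

Put $A_s:=M^{12}$ and $A_p:=M^{12}+N$.

\begin{lemma}\label{lem:2D}
On the time interval $\R_+$ we have
\begin{gather}
\|V\|_{L_\infty(L_2\cap L_\infty)}+\|\nabla V\|_{L_2L_2}\lesssim M,\label{V0}\\
\|\dot V,\nabla^2V\|_{L_r(W^1_p)}\lesssim A_r\quad\text{for }r\in\{s,p\},\qquad \|\nabla V\|_{L_\infty L_\infty}\lesssim A_p .\label{V1}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $V\in C([0,\infty);H^m)$ for all $m$. Indeed, by the classical two dimensional theory \cite{MB}, the solutions with data $e^{\Delta/j}V_0$ have this regularity and converge to $V$ in $L_\infty L_2$. Their data have no larger norms, and the estimates pass to the limit.

The energy identity bounds $\|V\|_{L_\infty L_2}+\|\nabla V\|_{L_2L_2}$. Both $V_3$ and $\omega=\partial_1V_2-\partial_2V_1$ solve $f_t+V_\mh\cdot\nabla f-\Delta f=0$, so $\|V_3\|_\infty$ and $\|\omega\|_p$ do not increase. They are initially $\lesssim M$ by \eqref{emb}. As $\|V_\mh\|_\infty\lesssim\|V_\mh\|_2+\|\omega\|_p$, we obtain \eqref{V0}. Since $\|V\|_3^6\lesssim\|V\|_2^4\|\nabla V\|_2^2$, this gives
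\begin{equation}\label{V3}
\|V\|_{L_aL_3}\lesssim M\qquad\text{for }6\le a\le\infty .
\end{equation}

Let $k\in\{0,1\}$ and $d=k+8/3-2/p$. Since $p>3$, we have $d>k+2$, and \eqref{GN} gives
\[
\|V\|_\infty\lesssim\|V\|_3^{1-\frac2{3d}}\|\nabla^{k+2}V\|_p^{\frac2{3d}},\qquad
\|\nabla^{k+1}V\|_p\lesssim\|V\|_3^{\frac1d}\|\nabla^{k+2}V\|_p^{1-\frac1d},
\]
as well as $\|\nabla V\|_{2p}^2\lesssim\|V\|_\infty\|\nabla^2V\|_p$. By Young's inequality, for every $\eta>0$,
\begin{equation}\label{VV}
\|\nabla^k(V\cdot\nabla V)\|_p\le C\|V\|_\infty\|\nabla^{k+1}V\|_p\le\eta\|\nabla^{k+2}V\|_p+C_\eta\|V\|_3^{3d+1}.
\end{equation}
Here $7<3d+1<12$. By \eqref{V3}, the function $\|V\|_3^{3d+1}$ therefore has norm $\lesssim M^{12}$ in $L_r(\R_+)$ for both $r=s$ and $r=p$. Apply Lemma \ref{lem:heat} to
\[
(\partial_t-\Delta)\nabla^kV=-\PP\nabla^k(V\cdot\nabla V),
\]
and take $\eta$ small enough to absorb the first term on the right of \eqref{VV}. Using \eqref{emb} for the data, we get, for every $T$,
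\[
\|\nabla^kV\|_{r,T}+\|\nabla^k(V\cdot\nabla V)\|_{L_r(0,T;L_p)}\lesssim\|\nabla^kV_0\|_{B_r}+M^{12}\lesssim A_r .
\]
This proves the first part of \eqref{V1}. The second follows from $\|\nabla V\|_\infty\lesssim\|V\|_2+\|\nabla V\|_{B_p}$.
\end{proof}

\subsubsection{Estimates for the perturbed system}

For $T<\infty$, let $E_T$ be the space of divergence-free fields on $[0,T]\times\R^3$ with finite norm
\[
\|w\|_{E_T}:=\|w\|_{L_\infty L_2}+\|\nabla w\|_{L_2L_2}+\|w\|_{p,T}.
\]
If $w\in E_T$, then $v=V+w$ is bounded by \eqref{emb}, and $\nabla v\in L_pL_\infty$ because
\begin{equation}\label{Lip}
\|\nabla v\|_\infty\lesssim A_p+\|w\|_2+\|\nabla^2w\|_p .
\end{equation}
Thus Subsection \ref{sub:flow} applies to $v$.

In the next two propositions, $(h,w,q)$ solves \eqref{pert} on $[0,T]$, with $w\in E_T$ and $\nabla q=(\mathrm{Id}-\PP)F$. Then $\|h(t)\|_a\le\ep$ for $2\le a\le\infty$. From Lemma \ref{lem:2D} and
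\begin{equation}\label{hwt}
\|hw_t\|_2\le\|h\|_{2p/(p-2)}\|w_t\|_p
\end{equation}
we see that $F\in L_2L_2\cap L_pL_p$. Hence $w\in C([0,T];L_2)$, and $w_t,\nabla^2w,\nabla q\in L_2((\tau,T)\times\R^3)$ for every $\tau>0$. This justifies the energy identity below.

\begin{proposition}\label{prop:energy}
If $\|h_0\|_\infty\le1/2$, then $Y:=\sup_{t\le T}\|w(t)\|_2\le\ep\,e^{CM^2}$.
\end{proposition}

\begin{proof}
Multiply the momentum equation by $w$ and use the transport equation for $\rho$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\rho|w|^2\dd x+\|\nabla w\|_2^2=-\int\rho\,(w\cdot\nabla V)\cdot w\dd x-\int h\,\dot V\cdot w\dd x .
\]
For $f=f(x_\mh)$ and $2<a<\infty$, the Gagliardo-Nirenberg inequality on each horizontal plane and H\"older's inequality in $x_3$ give
\[
\|fw\|_{L_2(\R^3)}\lesssim\|f\|_{L_a(\R^2)}\|w\|_2^{1-2/a}\|\nabla w\|_2^{2/a}.
\]
Use this with $f=|\nabla V|^{1/2}$, $a=4$, and with $f=|\dot V|$, $a=2p$. The right side of the energy identity is then at most
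\[
C\|\nabla V\|_2\|w\|_2\|\nabla w\|_2+C\ep\|\dot V\|_{2p}\|w\|_2^{1-1/p}\|\nabla w\|_2^{1/p}.
\]
Since $s$ is conjugate to $2p$ and $(1-1/p)s=2-s$, Young's inequality yields
\[
\frac{\mathrm d}{\mathrm dt}\int\rho|w|^2\dd x\lesssim\|\nabla V\|_2^2\int\rho|w|^2\dd x+\ep^s\|\dot V\|_{2p}^s\,Y^{2-s}.
\]
By Lemma \ref{lem:2D}, $\|\nabla V\|_{L_2L_2}\lesssim M$ and $\|\dot V\|_{L_sL_{2p}}\lesssim M^{12}$. Gr\"onwall's inequality gives
\[
Y^2\le e^{CM^2}\big(\ep^2+(\ep M^{12})^sY^{2-s}\big),
\]
and the claim follows because $M\ge1$.
\end{proof}

\begin{proposition}\label{prop:Lp}
There is $\delta\in(0,1/2]$, depending only on $p$, such that if $\|h_0\|_\infty\le\delta$ and $\sup_{t\le T}\|w(t)\|_3\le\delta$, then
\begin{equation}\label{wr}
Y+\|w\|_{r,T}+\|\nabla q\|_{L_rL_p}\le\ep\,e^{CM^2}A_r\qquad\text{for }r\in\{s,p\}.
\end{equation}
\end{proposition}

\begin{proof}
We estimate $F$ at a fixed time. In \eqref{GN} with $n=3$, $b=3$ and $m=2$, the exponents $\theta$ for $\|w\|_\infty$ and $\|\nabla w\|_p$ are $\frac p{3p-3}$ and $\frac{2p-3}{3p-3}\ge\frac12$. Their sum is $1$, so
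\begin{equation}\label{ww}
\|w\cdot\nabla w\|_p\lesssim\|w\|_3\|\nabla^2w\|_p .
\end{equation}
Next let $D=7/2-3/p$. By \eqref{GN} with $b=2$,
\[
\|\nabla w\|_p\lesssim\|w\|_2^{1/D}\|\nabla^2w\|_p^{1-1/D},\qquad
\|w\|_p\lesssim\|w\|_2^{2/D}\|\nabla^2w\|_p^{1-2/D}.
\]
Young's inequality then gives
\[
\|V\cdot\nabla w\|_p+\|w\cdot\nabla V\|_p\le\delta\|\nabla^2w\|_p+C_\delta\big(\|V\|_\infty^D+\|\nabla V\|_\infty^{D/2}\big)\|w\|_2 .
\]
On $\R^2$, inequality \eqref{GN} gives
\[
\|V\|_\infty^{3-2/p}\lesssim\|V\|_2^{2-2/p}\|\nabla^2V\|_p,\qquad
\|\nabla V\|_\infty^{D/2}\lesssim\|V\|_6^{D/2-1}\|\nabla^2V\|_p .
\]
As $3-2/p<D<4$, it follows from \eqref{V0} that $\|V\|_\infty^D+\|\nabla V\|_\infty^{D/2}\lesssim M^3\|\nabla^2V\|_p$. Altogether,
\[
\|F\|_p\le C\delta\|w_t,\nabla^2w\|_p+C_\delta M^3Y\|\nabla^2V\|_p+\ep\|\dot V\|_\infty .
\]
Apply Lemma \ref{lem:heat} to $w_t-\Delta w=\PP F$, and fix $\delta$ so small that the first term is absorbed for both values of $r$. By \eqref{emb} and \eqref{V1},
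\[
\|w\|_{r,T}+\|F\|_{L_rL_p}\lesssim\ep+(M^3Y+\ep)A_r .
\]
Proposition \ref{prop:energy} completes the proof.
\end{proof}

\subsection{Construction of the solution}

\smallskip\noindent
\textbf{Step 1: Local existence.}
We claim that there is $\delta_1=\delta_1(p)\in(0,1)$ with the following property. If $\|h_0\|_{L_2\cap L_\infty}\le\delta_1$ and $\|w_0\|_{L_2\cap B_p}\le L$, then \eqref{pert} has a solution with $w\in E_T$, where $T\in(0,1]$ depends only on $p$, $L$ and $A_p$.

Let $\mathcal K$ be the closed ball of radius $R$ in $E_T$. For $u\in\mathcal K$, let $h$ be the transport of $h_0$ by $V+u$, and define
\[
\Phi(u)(t):=e^{t\Delta}w_0+\int_0^te^{(t-\tau)\Delta}\PP F(h,u)(\tau)\dd\tau .
\]
We bound the terms of \eqref{F} in $L_1L_2\cap L_pL_p$. By \eqref{hwt}, the term $hu_t$ contributes $C\delta_1R$. By \eqref{V1}, the term $h\dot V$ contributes $CA_p$. For the remaining terms, \eqref{emb} and Lemma \ref{lem:2D} give
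\[
|V+u|+|\nabla V|\lesssim A_p+R,\qquad \|u,\nabla u\|_{L_1L_2\cap L_pL_p}\lesssim T^{1/p}R .
\]
Thus, by Lemma \ref{lem:heat},
\[
\|\Phi(u)\|_{E_T}\le C_1\big(L+A_p+\delta_1R+T^{1/p}(A_p+R)R\big),
\]
where we may assume $C_1\ge1$. With $\delta_1=1/(3C_1)$, $R=3C_1(L+A_p)$ and $T$ small, $\Phi$ maps $\mathcal K$ into itself.

Give $\mathcal K$ the topology of locally uniform convergence on $[0,T]\times\R^3$. The bounds on $u$ in $L_\infty(W^1_p)$ and on $u_t$ in $L_pL_p$ make $\mathcal K$ uniformly bounded and, by \eqref{GN}, equicontinuous. It is closed by lower semicontinuity of the norms. Hence $\mathcal K$ is convex and compact.

Suppose that $u_j\to u$ in $\mathcal K$. By \eqref{Lip} and Gr\"onwall's inequality, the inverse flows converge locally uniformly. It follows that $h_j\to h$ in $L_2L_2$: this is clear if $h_0$ is continuous with compact support, and extends to all $h_0\in L_2$ because the flows preserve measure. Moreover, $\partial_tu_j$ and $\nabla u_j$ converge weakly in $L_pL_p$. So $F(h_j,u_j)$, which is bounded in $L_pL_p$, converges weakly to $F(h,u)$. Therefore $\Phi(u_j)\to\Phi(u)$ weakly, and by compactness also in $\mathcal K$.

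The Schauder-Tychonoff theorem now gives a fixed point $w$, which solves \eqref{pert} with $\nabla q=(\mathrm{Id}-\PP)F$. The bounds of Lemma \ref{lem:2D} hold on all of $\R_+$, so the construction can be started at any time, with the same $T$.

\smallskip\noindent
\textbf{Step 2: Continuation.}
Consider a solution with $w\in E_T$ for some $T<\infty$. The function $t\mapsto\|w(t)\|_3$ is continuous, since $w$ is bounded and continuous in $L_2$. As long as it stays below $\delta$, estimate \eqref{wr} with $r=s$ and \eqref{emb} give
\[
\|w(t)\|_3\le\ep\,e^{C_2M^2}.
\]
Choose $K$ so large that \eqref{small} implies $\ep\le\min\{\delta,\delta_1\}$, $\|w_0\|_3\le\delta/2$ and $\ep e^{C_2M^2}\le\delta/2$. By continuity, $\|w(t)\|_3\le\delta/2$ on all of $[0,T]$.

Hence \eqref{wr} holds with $r=p$, and it bounds $\|w(t)\|_{L_2\cap B_p}$ independently of $T$. The norms of $h$ are conserved. Step 1 can therefore be repeated with a fixed time step, and the solution is global. It satisfies \eqref{t2}. Since $A_p\le M^{12}(1+N)$, it also satisfies \eqref{t3} after $K$ is increased.

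Finally, if $\nabla\rho_0\in L_3$, the formula $\rho\circ X=\rho_0$ gives $\|\nabla\rho(t)\|_3\le\|\nabla\rho_0\|_3\exp\int_0^t\|\nabla v\|_\infty$. Together with \eqref{Lip} and \eqref{t3}, this proves \eqref{t4}. \qed

\section{Proof of Theorem \ref{thm}: uniqueness}\label{sec:un}

Let $(\rho_i,v_i)$, $i=1,2$, be two solutions on $[0,T_1]$ with the same data, in the class stated in Theorem \ref{thm}. Constants may now depend on their norms on $[0,T_1]$. Let $X_i$ be the flows, and let $a_i=\partial_tv_i+v_i\cdot\nabla v_i$ be the accelerations. With $w_i=v_i-V$ we have $a_i=\dot V+\partial_tw_i+v_i\cdot\nabla w_i+w_i\cdot\nabla V$. So \eqref{emb}, \eqref{Lip} and Lemma \ref{lem:2D} give
\[
v_i\in L_\infty L_\infty,\qquad\nabla v_i\in L_2L_\infty,\qquad a_i\in L_2(L_p+L_\infty).
\]
Also $\rho_i\circ X_i=\rho_0$, so that $|\rho_i-1|\le1/2$. The chain rule for bi-Lipschitz changes of variables gives $\partial_t^2X_i=a_i\circ X_i$.

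We work on $[0,T]$ with $T\le\min\{1,T_1\}$, and put
\[
z:=v_1-v_2,\qquad Z:=\|z\|_{L_2L_2}<\infty,\qquad\xi:=X_1-X_2,\qquad\zeta:=v_2\circ X_1-v_2\circ X_2 .
\]

\smallskip\noindent
\textbf{Step 1: The distance between the flows.}
We have $\xi(0)=0$, $\xi_t=z\circ X_1+\zeta$ and $|\zeta|\le\|\nabla v_2\|_\infty|\xi|$. By Gr\"onwall's inequality, $|\xi(t,y)|\lesssim\int_0^t|z\circ X_1|(\tau,y)\dd\tau$. As $X_1$ preserves measure,
\begin{equation}\label{xi}
\|\xi\|_{L_\infty L_2}+\|\zeta\|_{L_2L_2}\lesssim T^{1/2}Z .
\end{equation}

\smallskip\noindent
\textbf{Step 2: The tested equation.}
Let $\phi\in C_c^\infty([0,T)\times\R^3)$ be divergence-free, and set
\[
\dot\phi:=\phi_t+v_1\cdot\nabla\phi,\qquad\|\phi\|_*:=\|\phi_t\|_{L_2L_2}+\|\Delta\phi\|_{L_2L_2}.
\]
Since $\phi(T)=0$, we have $\|\phi\|_{L_2L_2}\le T\|\phi_t\|_{L_2L_2}$. By interpolation,
\begin{equation}\label{phi}
\|\nabla\phi\|_{L_2L_2}\le T^{1/2}\|\phi\|_*,\qquad\|\dot\phi\|_{L_2L_2}+\|\phi\|_{L_2(H^2)}\lesssim\|\phi\|_* .
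\end{equation}
Test the two momentum equations with $\phi$, subtract, and change variables along each flow. With all integrals taken over $(0,T)\times\R^3$, this gives
\[
\iint z\cdot\Delta\phi=\iint(\rho_1a_1-\rho_2a_2)\cdot\phi=\iint\rho_0\,\xi_{tt}\cdot(\phi\circ X_1)+J,
\]
where
\[
J:=\iint\rho_0\,(a_2\circ X_2)\cdot(\phi\circ X_1-\phi\circ X_2).
\]
Now integrate by parts in time. The weight $\rho_0$ does not depend on $t$, and there are no boundary terms because $\xi_t(0)=0$ and $\phi(T)=0$. Substituting $\xi_t=z\circ X_1+\zeta$, we obtain
\begin{equation}\label{id}
\iint z\cdot(\rho_1\phi_t+\Delta\phi)=-\iint\rho_1z\cdot(v_1\cdot\nabla\phi)-\iint\rho_0\,\zeta\cdot(\dot\phi\circ X_1)+J .
\end{equation}
By \eqref{xi} and \eqref{phi}, the first two terms on the right are $\lesssim T^{1/2}Z\|\phi\|_*$. For $J$, put $G=\mathcal M|\nabla\phi|$ and $m=2p/(p-2)\in(2,6)$, so that $\|G\|_{L_2\cap L_m}\lesssim\|\phi\|_{H^2}$. By \eqref{max} and H\"older's inequality,
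\[
|J|\lesssim\iint|a_2\circ X_2|\,|\xi|\,(G\circ X_1+G\circ X_2)
\lesssim\|a_2\|_{L_2(L_p+L_\infty)}\|\xi\|_{L_\infty L_2}\|\phi\|_{L_2(H^2)} .
\]
Using \eqref{xi} and \eqref{phi} once more, we arrive at
\begin{equation}\label{key}
\Big|\iint z\cdot(\rho_1\phi_t+\Delta\phi)\Big|\le CT^{1/2}Z\|\phi\|_* .
\end{equation}
By density, \eqref{key} holds for all divergence-free $\phi\in H^1(0,T;L_2)\cap L_2(0,T;H^2)$ with $\phi(T)=0$.

\smallskip\noindent
\textbf{Step 3: Choice of the test function.}
Let $\phi$ solve the backward heat equation
\[
\phi_t+\Delta\phi=z,\qquad\phi(T)=0 .
\]
It is divergence-free because $z$ is. Squaring the equation and integrating gives
\[
\|\phi_t\|_{L_2L_2}^2+\|\Delta\phi\|_{L_2L_2}^2+\|\nabla\phi(0)\|_2^2=Z^2 .
\]
Hence $\|\phi\|_*\le2Z$, and
\[
\iint z\cdot(\rho_1\phi_t+\Delta\phi)=Z^2+\iint(\rho_1-1)\,z\cdot\phi_t\ge\tfrac12Z^2 .
\]
So \eqref{key} reads $\frac12Z^2\le2CT^{1/2}Z^2$, which forces $Z=0$ for small $T$. Then $v_1=v_2$ on $[0,T]$, and consequently $X_1=X_2$, $\rho_1=\rho_2$ and $\nabla\Pi_1=\nabla\Pi_2$. The admissible $T$ depends only on the norms on $[0,T_1]$, so finitely many repetitions cover $[0,T_1]$. This completes the proof of Theorem \ref{thm}. \qed

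\section{Appendix}

We show that the left side of \eqref{t3} cannot be bounded in terms of $M$ and $\ep$ alone, however small $\ep$ is.

Let $\Psi(\tau)=e^{\tau\Delta}e^{-|x_\mh|^2/100}$. Then $|\Delta\Psi|\ge c>0$ for $0\le\tau\le1$ and $|x_\mh|\le2$. Take a nonzero smooth function $\chi$ supported in the unit ball of $\R^3$. For $0<\lambda\le1$ and $\kappa>0$, put
\[
V=\lambda^{2-4/p}\,\Psi(t/\lambda^2,x_\mh/\lambda)\,e_3,\qquad h_0=\kappa\,\chi(x_\mh/\lambda,\lambda^2x_3),\qquad w_0=0 .
\]
Then $V$ solves (HNS) with $P=0$ and $\dot V=\Delta V$. The quantity $M$ is bounded uniformly in $\lambda$, and $\|h_0\|_a=\kappa\|\chi\|_a$ for every $a$. For a fixed small $\kappa$, condition \eqref{small} thus holds for all $\lambda$, and so does \eqref{old} with $\sigma=2-2/p$.

Suppose that the left side of \eqref{t3} stays bounded as $\lambda\to0$. Then $v$ is uniformly bounded. So for small $\lambda$ and $t\le\lambda^2$, the support of $h(t)$ lies in $\{|x_\mh|\le2\lambda\}$, where $|\dot V|\ge c\lambda^{-4/p}$. Hence
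\[
\|h\dot V\|_{L_p((0,\lambda^2)\times\R^3)}\ge c\kappa\|\chi\|_p\,\lambda^{-2/p}\longrightarrow\infty .
\]
Every other term of the momentum equation in \eqref{pert} stays bounded in $L_p((0,\lambda^2)\times\R^3)$. This follows from \eqref{emb}, using $\lambda^{2/p}\|\nabla V\|_\infty\lesssim\lambda^{1-2/p}$ for the term $w\cdot\nabla V$. We have reached a contradiction.

\end{document}
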